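\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newcommand{\pass}{\mathrm{pass}}

\begin{document}

\title{\textbf{B\"{o}rgers's Question Answered by a Coin Toss}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{x25} showed that finite stochastic mechanisms can implement
non-dictatorial social choice functions in iteratively undominated strategies
on domains that contain all strict unanimous profiles. We give a simpler proof.
Two agents each propose an outcome from a menu or pass, and a fair coin decides
between two proposals. The verification has two cases and uses two rounds of
deletion. The same idea shows that Xiong's sufficient condition can be weakened
to Pareto efficiency, which is also necessary.
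\end{abstract}

\section{Introduction}

\citet{b95} showed that if all strict unanimous preference profiles are
admissible, then deterministic finite mechanisms implement only dictatorships,
whether strictly dominated strategies are deleted once ($UD$) or iteratively
($UD^{\infty}$). He asked whether lotteries change this conclusion.
\citet{ks11} returned to the question and left it open.

\citet{x25} answered it. The impossibility persists for $UD$ (Theorem
\ref{thm:UD}), and for $UD^{\infty}$ with two outcomes (Theorem \ref{thm:two}).
Xiong's main theorem is that it fails for $UD^{\infty}$ with three or more
outcomes (Theorem \ref{thm:main}). That proof, the only one we know of, uses one
mechanism for three outcomes and another for more. In each, both agents name an
outcome, and selected cells of the outcome table carry specially chosen
lotteries. The verification goes through seven classes of states and up to
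three rounds of deletion.

This paper proves the main theorem, at full strength, with one mechanism and no
special lotteries. The idea is to let agents pass, and to split the outcomes
between them so that only the compromise can be proposed by both. If the target
is the compromise, nobody proposes anything else. If the target is another
outcome, the one agent who may propose it does so, and the other steps aside.
These two sentences are the two cases of the proof, which is in Section
\ref{sec:three} and uses only the fact that some strategy profile survives
deletion.

The argument needs less than Xiong's hypothesis that two agents rank the
compromise second. With more menus, it gives an exact characterization on the
same domains: a rule that respects unanimity is implementable if and only if it
is Pareto efficient (Theorem \ref{thm:general}). To our knowledge this is new.
For completeness we also give short proofs of the two impossibility theorems.
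These two proofs streamline Xiong's arguments and claim no new idea.

Our mechanism is a random dictatorship \citep{g77} with restricted menus and
abstention. Random dictatorship is also used by \citet{am92} to start the
deletion process in virtual implementation, and it supplies most cells of
Xiong's second mechanism. That it strictly rewards participation is known from
probabilistic voting; see \citet{bbh15}. Another related construction is that of
\citet{lns21}, who use vetoes and off-equilibrium lotteries for two-person Nash
implementation. Our contribution is the division into menus and the resulting
dominance argument.

Section \ref{sec:model} gives the model and Section \ref{sec:review} recalls
B\"{o}rgers's theorem. Sections \ref{sec:UD} and \ref{sec:UDinf} treat $UD$ and
$UD^{\infty}$, and Section \ref{sec:conclusion} concludes. Theorems 1--4 are
numbered as in \citet{x25}.

\section{Model}\label{sec:model}

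The set of agents $\mathcal{I}$ and the set of outcomes $Z$ are finite, and each
has at least two elements. A \emph{state} $\theta=(\succ_i^{\theta})_{i\in
\mathcal{I}}$ is a profile of strict rankings of $Z$. It is \emph{unanimous} if
all the rankings coincide. A profile $u=(u_i)_{i\in\mathcal{I}}$ of functions
$u_i:Z\to\mathbb{R}$ \emph{represents} $\theta$ if each $u_i$ orders $Z$ as
$\succ_i^{\theta}$ does. We extend $u_i$ to the lotteries $\Delta(Z)$ by taking
expectations, and we identify an outcome with the lottery that selects it surely.

A \emph{mechanism} $M=\langle S,g\rangle$ consists of a product
$S=\times_{i}S_i$ of finite nonempty strategy sets and a map $g:S\to\Delta(Z)$.
Fix $M$ and $u$, and let $T=\times_i T_i\subseteq S$ be nonempty. A strategy
$s_i$ is \emph{dominated on} $T$ if some $s_i'\in S_i$ satisfies\footnote{Every
proof below remains valid if $s_i'$ is allowed to be mixed.}
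\[
u_i(g(s_i',t_{-i}))>u_i(g(s_i,t_{-i}))\quad\text{for all }t_{-i}\in T_{-i}.
\]
When $T=S$ we just say \emph{dominated}. Let $UD^0(u)=S$, and obtain
$UD^{k+1}(u)$ from $UD^k(u)$ by deleting every strategy dominated on $UD^k(u)$.
Write $UD(u)=UD^1(u)$ and $UD^{\infty}(u)=\cap_k UD^k(u)$.

We use two standard facts.

\begin{description}
\item[(F1)] $UD^{\infty}(u)$ is nonempty, and none of its strategies is
dominated on it.
\item[(F2)] If no strategy of a nonempty product set $T$ is dominated on $T$,
then $T\subseteq UD^{\infty}(u)$.
\end{description}

For (F1), if $s\in UD^k(u)$, then a best reply to $s_{-i}$ survives rounds
$1,\dots,k+1$. So every $UD^k(u)$ is nonempty, and by finiteness the sequence is
eventually constant. For (F2), use induction: if $T\subseteq UD^k(u)$, then a
strategy dominated on $UD^k(u)$ is dominated on $T$, so $T\subseteq
UD^{k+1}(u)$.

A \emph{cardinal implementation problem} consists of a set $\Theta$ of states, a
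nonempty set $\Omega_{\theta}$ of representations of each $\theta\in\Theta$, and
a social choice function $f:\Theta\to Z$. The problem is \emph{ordinal} if each
$\Omega_{\theta}$ contains every representation of $\theta$.

\begin{define}
A mechanism $UD$-implements $f$ if $g[UD(u)]=\{f(\theta)\}$ for all
$\theta\in\Theta$ and $u\in\Omega_{\theta}$. It $UD^{\infty}$-implements $f$ if
the same holds with $UD^{\infty}(u)$ in place of $UD(u)$.
\end{define}

\section{Review of B\"{o}rgers (1995)}\label{sec:review}

Agent $i$ is a \emph{dictator} if $f(\theta)$ is her top outcome at every
$\theta\in\Theta$, and $f$ is \emph{dictatorial} if it has a dictator. A
\emph{B\"{o}rgers problem} is a cardinal implementation problem in which $f$ is
surjective and $\Theta$ contains all unanimous states. The following theorem is
background only; no proof below uses it.

\begin{theo}[\citealp{b95}]
In a B\"{o}rgers problem, $f$ is $UD$-implementable by a mechanism with
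$g(S)\subseteq Z$ if and only if it is dictatorial. The same is true of
$UD^{\infty}$-implementation.
\end{theo}

B\"{o}rgers's question is whether the restriction $g(S)\subseteq Z$ can be
dropped. A dictatorial $f$ is implemented in both senses by letting the dictator
choose the outcome, so only the converse is at issue.

\section{$UD$-implementation}\label{sec:UD}

With one round of deletion, the restriction can be dropped.

\begin{theo}[\citealp{x25}]\label{thm:UD}
In a B\"{o}rgers problem, $f$ is $UD$-implementable if and only if it is
dictatorial.
\end{theo}

Both impossibility proofs rest on one observation, which corresponds to Lemmas 1
and 3 of \citet{x25}.

\begin{lemma}\label{lem:una}
In a B\"{o}rgers problem, let $M$ $D$-implement $f$, where $D$ is $UD$ or
$UD^{\infty}$. If $\theta$ is unanimous with top outcome $z$ and
$u\in\Omega_{\theta}$, then $D(u)=g^{-1}(z)$.
\end{lemma}

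\noindent\textbf{Proof of Lemma \ref{lem:una}:} A profile in $g^{-1}(z)$ gives
everyone her best lottery, so it belongs to $D(u)$ by (F2). Such a profile
exists because $f$ is surjective. Hence $f(\theta)=z$, and so $D(u)\subseteq
g^{-1}(z)$ as well. $\blacksquare$

\medskip
\noindent\textbf{Proof of the ``only if'' part of Theorem \ref{thm:UD}:} Since
$f$ is not constant, some agent $i$ has a dominated strategy at some utility
profile. We show that she is a dictator. Suppose instead that her top outcome at
some $\theta$ is $z\neq w=f(\theta)$. Fix $u\in\Omega_{\theta}$ and $t\in UD(u)$.

As in Lemma 2 of \citet{x25}, take a unanimous state $\theta'$ with $z$ first
and $w$ last, take $v\in\Omega_{\theta'}$, and let $r_i$ be a best reply to
$t_{-i}$ under $v_i$. Then $r_i$ is undominated at $v$, so by Lemma
\ref{lem:una} it yields $z$ against some profile of the others. Since $z$ is
also best under $u_i$, the strategy $r_i$ is undominated at $u$. Therefore
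$g(r_i,t_{-i})=w$.

Thus a best reply to $t_{-i}$ under $v_i$ yields the unique worst lottery $w$.
It follows that \emph{every} strategy of $i$ yields $w$ against $t_{-i}$. Then
none of her strategies is dominated at any utility profile, contrary to the
choice of $i$. $\blacksquare$

\section{$UD^{\infty}$-implementation}\label{sec:UDinf}

With iterated deletion, the answer depends on the number of outcomes.

\subsection{Two-outcome environments}

\begin{theo}[\citealp{x25}]\label{thm:two}
In a B\"{o}rgers problem with $|Z|=2$, $f$ is $UD^{\infty}$-implementable if and
only if it is dictatorial.
\end{theo}

\noindent\textbf{Proof of the ``only if'' part of Theorem \ref{thm:two}:} Let
$Z=\{x,y\}$. By Lemma \ref{lem:una}, $g^{-1}(x)=\times_i X_i$ and
$g^{-1}(y)=\times_i Y_i$ are nonempty product sets. They are disjoint, so
$X_i\cap Y_i=\varnothing$ for some $i$. If $i$ is not a dictator, then, up to
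exchanging $x$ and $y$, there is a state $\theta$ with
$x\succ_i^{\theta}y=f(\theta)$. Fix $u\in\Omega_{\theta}$. A strategy in $X_i$
never yields $y$ surely, so it always gives $i$ more than $u_i(y)$. It therefore
dominates each of her surviving strategies on $UD^{\infty}(u)$, contradicting
(F1). $\blacksquare$

\subsection{Three or more outcomes}\label{sec:three}

Fix a state $\overline{\theta}$. A \emph{compromise problem} is an ordinal
implementation problem in which $\Theta$ consists of $\overline{\theta}$ and all
unanimous states, and $f$ selects the common top outcome at each unanimous
state. We call $a=f(\overline{\theta})$ the \emph{compromise}. Here is the main
theorem.

\begin{theo}[\citealp{x25}]\label{thm:main}
In a compromise problem, suppose that two agents have different top outcomes at
$\overline{\theta}$ and both rank $a$ second. Then $f$ is
$UD^{\infty}$-implementable.
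\end{theo}

If $|Z|\geq3$, we can choose such a $\overline{\theta}$ at which nobody ranks
$a$ first. Then $f$ is surjective and not dictatorial, so B\"{o}rgers's
impossibility fails.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:} Call the two agents $1$ and
$2$, and let $b$ be the top outcome of agent $1$ at $\overline{\theta}$. Give
them the menus
\[
A_1=Z\setminus\{b\},\qquad A_2=\{a,b\}.
\]
Neither menu contains its owner's top outcome at $\overline{\theta}$. Hence
\begin{equation}\label{eq:menus}
\begin{gathered}
\text{at $\overline{\theta}$, each agent's best outcome in her menu is $a$;}\\
\text{every outcome other than $a$ lies in exactly one menu.}
\end{gathered}
\end{equation}
Each of the two agents proposes an outcome from her menu or passes. Any other
agents have a single strategy. The outcome is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
g & y\in A_2 & \pass\\ \hline
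x\in A_1 & \frac12x+\frac12y & x\\ \hline
\pass & y & a\\ \hline
\end{array}
\]
An agent's proposal is selected with a positive probability that does not depend
on what she proposes. So proposing the best outcome in her menu dominates every
other proposal. Now fix $\theta\in\Theta$ and any representation of it.

\begin{description}
\item[Case (1): $f(\theta)=a$.] Either $\theta=\overline{\theta}$ or everyone
ranks $a$ first, so $a$ is the best outcome in each agent's menu. After one
round, at most $a$ and $\pass$ remain, and every profile of these yields $a$.

\item[Case (2): $f(\theta)=z\neq a$.] Everyone ranks $z$ first, and $z$ lies in
the menu of exactly one agent $i$. For her, proposing $z$ also dominates
passing: it yields $z$ instead of $a$ against a pass, and $\frac12z+\frac12w$
instead of $w$ against a proposal $w$, which must differ from $z$. So $z$ is her
only strategy after one round. In the second round, the other agent gets $z$ by
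passing and the worse lottery $\frac12z+\frac12w$ by proposing $w$. So he
passes, and the outcome is $z$.
\end{description}

Some profile survives by (F1), and every surviving profile yields $f(\theta)$.
$\blacksquare$

\subsubsection{A general possibility result}

The proof used the hypothesis of Theorem \ref{thm:main} only to obtain
(\ref{eq:menus}). If all agents receive menus, then (\ref{eq:menus}) can be
arranged whenever $a$ is \emph{Pareto efficient} at $\overline{\theta}$, meaning
that no outcome is preferred to $a$ by every agent. This condition turns out to
be exact.

\begin{theo}\label{thm:general}
In a compromise problem, $f$ is $UD^{\infty}$-implementable if and only if $a$
is Pareto efficient at $\overline{\theta}$.
\end{theo}

\noindent\textbf{Proof of the ``if'' part of Theorem \ref{thm:general}:} Assign
each $z\neq a$ to one agent who prefers $a$ to $z$ at $\overline{\theta}$. Let
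$A_i$ consist of $a$ and the outcomes assigned to $i$, so that (\ref{eq:menus})
holds. Every agent proposes from her menu or passes. One proposer is drawn
uniformly and her proposal is selected. If all pass, the outcome is $a$.

As before, an agent's best proposal dominates her other proposals, and Case (1)
is unchanged. For Case (2), let $\theta$ be unanimous with top outcome $z\neq
a$, and let $z\in A_i$. Observe that if passing would yield a lottery $L$, then
proposing $w$ yields a mixture of $w$ and $L$ with positive weight on $w$. So
proposing $w$ is better than passing if $w$ is better than $L$, and worse if $w$
is worse than $L$.

When $i$ passes, $z$ has probability zero. Hence proposing $z$ dominates
passing, and it is her only surviving strategy. Suppose that some proposal of
another agent survives all rounds. Among such proposals let $w$ be the worst in
the common ranking, made by $j\neq i$; note that $w\neq z$. In any surviving
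profile, the proposals of the agents other than $j$ include $z$, and none is
worse than $w$. Their average $L$ is thus better than $w$ for $j$. So passing
dominates $w$ on the surviving set, contradicting (F1). Therefore all agents
except $i$ pass, and the outcome is $z$. $\blacksquare$

\medskip
The converse is a monotonicity argument of the kind used by \citet{m99} and
\citet{bmt11}.

\medskip
\noindent\textbf{Proof of the ``only if'' part of Theorem \ref{thm:general}:}
Let $M$ implement $f$, and suppose that everyone prefers $b$ to $a$ at
$\overline{\theta}$. Let $u$ represent $\overline{\theta}$. Define $v_i$ to
equal $u_i$ on $\{a,b\}$, and to give the remaining outcomes distinct values
below $\min u_i$, in the same order for all $i$. Then $v_i\leq u_i$, and $v$
represents a unanimous state with top outcome $b$.

Let $T=UD^{\infty}(u)$, so that $g[T]=\{a\}$. By (F1), for each $t_i\in T_i$ and
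$s_i\in S_i$ there is $t_{-i}\in T_{-i}$ with $u_i(g(s_i,t_{-i}))\leq u_i(a)$.
Hence
\[
v_i(g(s_i,t_{-i}))\leq u_i(g(s_i,t_{-i}))\leq u_i(a)=v_i(g(t_i,t_{-i})).
\]
By (F2), $T\subseteq UD^{\infty}(v)$. This contradicts
$g[UD^{\infty}(v)]=\{b\}$. $\blacksquare$

\section{Conclusion}\label{sec:conclusion}

A fair coin between two proposals is enough to overturn B\"{o}rgers's
impossibility for iterated deletion. The coin gives each proposer a strict
incentive to propose the best outcome in her menu, while passing lets her leave
the decision to someone else, so that the surviving outcome is deterministic. On
the domains of Xiong's theorem, the resulting mechanisms implement every rule
that respects unanimity and can be implemented at all.

We have not revisited Xiong's results on infinite-action mechanisms. Our
characterization also concerns domains with a single non-unanimous state. On
larger domains several compromises may have to coexist, and we do not
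characterize the implementable rules there.

\end{document}
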